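\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{A Short Proof of the Rough Path Lifting of $G$-Brownian Motion
and of the Relation between SDEs and RDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geng, Qian and Yang proved that the dyadic piecewise linear approximations
of $G$-Brownian motion converge quasi-surely as geometric rough paths of
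roughness $2<p<3$, and that the resulting rough differential equations
(RDEs) reproduce the solutions of Peng's stochastic differential equations
(SDEs). We give a short proof. One integration by parts shows that the
difference between two consecutive approximations is geometrically small in
the uniform norm, while its Lipschitz constant at the second level grows at
an arbitrarily small exponential rate. The geometric mean of the two bounds
gives convergence. The probabilistic input is Doob's $L^2$-inequality and
the moments of a single increment. No chaining argument, Kolmogorov
criterion or Burkholder--Davis--Gundy inequality is used. The relation
between SDEs and RDEs then follows from one Taylor expansion and Gronwall's
inequality.
\end{abstract}

\section{Introduction}

Peng's $G$-Brownian motion (see \cite{Peng}) describes a Brownian particle
whose covariance is only known to lie in a given set. It is defined under a
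sublinear expectation, and it carries an It\^o calculus and a theory of
SDEs in the mean square sense. Denis, Hu and Peng \cite{DHP} represented
this expectation as a supremum over a family of probability measures, which
may be mutually singular. A property of sample paths is said to hold
quasi-surely when it holds almost surely under all of them.

The theory of rough paths of Lyons \cite{Lyons} offers another way to solve
such equations, one path at a time. For a signal as irregular as Brownian
motion, one has to show that smooth approximations converge in $p$-variation
together with their second iterated integrals. The universal limit theorem
then produces the solution.

Geng, Qian and Yang \cite{GQY} joined the two theories. Their main result
has two parts.
\begin{itemize}
\item[(I)] Quasi-surely, the lifted dyadic piecewise linear approximations
of $G$-Brownian motion form a Cauchy sequence in the $p$-variation distance,
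for $2<p<3$. The second level of the limit is the Stratonovich iterated
integral \cite[Theorem 4.4 and Proposition 4.6]{GQY}.
\item[(II)] The solution of an SDE driven by $G$-Brownian motion with
$C_b^3$-coefficients agrees quasi-surely with the solution of the RDE
obtained by the It\^o--Stratonovich correction \cite[Theorem 5.2]{GQY}.
\end{itemize}
They applied it to construct $G$-Brownian motion on Riemannian manifolds.
Our aim is a simpler proof of (I) and (II), under the same hypotheses. We do
not revisit the geometric applications.

The earlier proofs of (I) first estimate moments of the second level on
individual intervals, and then pass to all intervals at once by chaining. In
\cite{GQY}, every approximation is estimated on the dyadic intervals of every
generation, and the estimates are assembled through the control of
$p$-variation due to Hambly and Lyons \cite{HL,LQ}. Peng and Zhang
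\cite{PZ1} gave a more direct construction of the lifting, by adapting the
Kolmogorov criterion for rough paths from \cite{FH}. In \cite{PZ2}, the work
closest to ours, they proved convergence along all uniform partitions, with
a rate. That proof needs the iterated stochastic integrals, their moments of
high order by the Burkholder--Davis--Gundy inequality, and a second
Kolmogorov criterion for rough path distances. One may also appeal, under
each measure, to the rough path theory of semimartingales
\cite[Chapter 14]{FV}, but the difficulty is then contained in the results
quoted. Finally, the well-known shortcut for classical Brownian motion, which
writes the approximations as conditional expectations \cite{FV05,FH},
depends on its Gaussian structure.

We show that chaining is unnecessary. Fix $\gamma<\frac12$. On an interval
$[s,t]$, the second levels of the $n$-th and $(n+1)$-th approximations differ
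by at most a random constant times
\[
\min\{2^{n(1-2\gamma)}(t-s),\ 2^{-n\gamma}\}.
\]
The first bound only reflects the size of the dyadic increments. The second
needs in addition Doob's inequality for one discrete martingale per
generation. When $\gamma$ is close to $\frac12$, the growth in the first
bound is negligible against the decay in the second. Their weighted geometric
mean is therefore a summable multiple of $(t-s)^{2/p}$, and (I) follows. The
argument also recovers, along dyadic partitions, the H\"older rate of
\cite{PZ2}.

The ingredients are classical. The decomposition of the area into triangles
goes back to L\'evy and is used in \cite{LQ,GQY}. The integral that remains
after our integration by parts is essentially one term of the L\'evy area
series of Gubinelli, Imkeller and Perkowski \cite{GIP}. Interpolation with
the uniform distance is a standard device \cite{FV}, normally applied after
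uniform bounds in a stronger rough path norm have been proved. Letting the
stronger norm diverge, as we do, is the mechanism of Bernstein's inverse
theorem in approximation theory. A related use of a uniform rate of
convergence to obtain the regularity of an area appears in Perkowski and
Pr\"omel \cite{PP}. Our contribution is to combine these ideas so that (I)
needs no a priori rough path estimate. For (II) we claim less. We use the
classical Wong--Zakai argument (see \cite{IW}), a route suggested in
\cite[Remark 5.3]{GQY} and carried out in \cite{PZ2}. Working under one
measure at a time shortens it, since neither quasi-continuity of the
approximations nor a separate Euler--Maruyama theorem is then required.

Section 2 fixes the setting and lists the results we quote. Section 3 proves
(I), and Section 4 proves (II).

Time runs over $[0,1]$. We write $x_{s,t}=x_t-x_s$ for the increments of a
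path, $\|x\|_\infty$ for its uniform norm and $\Lip(x)$ for its Lipschitz
constant. Tensors carry the Euclidean norm, so that $|u\otimes v|=|u||v|$.
Repeated indices $\alpha,\beta$ are summed from $1$ to $d$.

\section{Preliminaries on $G$-Brownian Motion and Rough Paths}

\subsection{The Representing Measures}

Let $\Sigma$ be a bounded, closed and convex set of nonnegative definite
$d\times d$ matrices, and let
$G(A)=\frac12\sup_{Q\in\Sigma}\operatorname{tr}(AQ)$. No nondegeneracy is
assumed. Let $\Omega$ be the space of continuous paths in $\R^d$ starting at
the origin, and let $\E^G$ be the $G$-expectation, under which the coordinate
process $B$ is a $G$-Brownian motion. By \cite{DHP}, there is a family $\cP$
of Borel probability measures on $\Omega$ such that
\[
\E^G[\eta]=\sup_{P\in\cP}\E_P[\eta],\qquad \eta\in L^1_G(\Omega).
\]
The associated capacity is $c(\cdot)=\sup_{P\in\cP}P(\cdot)$. A property
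holds \emph{quasi-surely} if it holds outside a Borel set of capacity zero,
that is, outside a Borel set which is null for every $P\in\cP$. Once $P$ is
fixed, $(\cF_t)$ denotes the usual $P$-augmentation of the filtration of $B$.

The convergence in (I) uses only the following fact.
\begin{itemize}
\item[(A)] Under every $P\in\cP$, the process $B$ is a martingale, and
\begin{equation}\label{moments}
\E_P|B_{s,t}|^q\leqslant C_q(t-s)^{q/2},\qquad q\geqslant2,
\end{equation}
where $C_q$ depends only on $q$ and $G$.
\end{itemize}
Indeed, if $\eta$ is a bounded Lipschitz function of finitely many values of
$B$ up to time $s$, then $\E^G[\pm\eta B^\alpha_{s,t}]=0$, and so
$\E_P[\eta B^\alpha_{s,t}]=0$. Inequality (\ref{moments}) holds because
$\E^G|B_{s,t}|^q=(t-s)^{q/2}\E^G|B_1|^q$.

For the statements involving stochastic integrals, we also need two basic
facts of $G$-stochastic calculus (see \cite{Peng}, and \cite{Gao} for
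continuous versions).
\begin{itemize}
\item[(B)] The cross variation
$\langle B\rangle=(\langle B^\alpha,B^\beta\rangle)_{\alpha,\beta}$ has a
continuous version, and $\langle B\rangle_{s,t}\in(t-s)\Sigma$ quasi-surely.
After a change on a set of capacity zero, we may thus assume that
$\Lip(\langle B\rangle)$ is bounded by a constant depending only on $G$.
\item[(C)] An SDE driven by $B$ with Lipschitz coefficients has a unique
solution $X$. It satisfies $X_t\in L^2_G(\Omega_t)$ and has a quasi-surely
continuous version, which we always use.
\end{itemize}
The $G$-It\^o integrals are $L_G^2$-limits of the usual elementary sums, and
convergence in $L_G^2$ implies convergence in $L^2(P)$. Hence, under each
$P\in\cP$, they agree with the classical integrals. In particular,
$\langle B\rangle$ is the classical bracket of $B$, and $X$ is an adapted
solution of the same equation in the classical sense.

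\subsection{Geometric Rough Paths and RDEs}

Let $2<p<3$. The lifting of a path $x$ of bounded variation in $\R^d$ is
\[
\bx_{s,t}=(1,x^1_{s,t},x^2_{s,t}),\qquad
x^1_{s,t}=x_{s,t},\qquad x^2_{s,t}=\int_s^t x_{s,r}\otimes dx_r.
\]
We use the $p$-variation distance and the H\"older distance,
\[
d_p(\bx,\by)=\max_{j=1,2}\sup_D
\Big(\sum_{[s,t]\in D}|x^j_{s,t}-y^j_{s,t}|^{p/j}\Big)^{j/p},\qquad
\varrho_p(\bx,\by)=\max_{j=1,2}\sup_{s<t}
\frac{|x^j_{s,t}-y^j_{s,t}|}{(t-s)^{j/p}},
\]
where $D$ ranges over the finite partitions of $[0,1]$. The lengths of the
intervals of $D$ add up to one, so $d_p\leqslant\varrho_p$. The space
$G\Omega_p(\R^d)$ of geometric rough paths is the closure of the above
liftings in the complete metric space of rough paths of roughness $p$,
equipped with $d_p$ (see \cite{LQ}).

RDEs are defined through the universal limit theorem of Lyons \cite{Lyons}.
We state the version with drift \cite[Section 12.1]{FV}, because the
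It\^o--Stratonovich correction of $C_b^3$-vector fields is only of class
$C_b^2$. Here $C_b^k$ means bounded, with bounded continuous derivatives up
to order $k$.

\begin{thm}\label{ULT}
Let $V_1,\dots,V_d\in C_b^3$ and $W_1,\dots,W_m\in C_b^2$ be vector fields on
$\R^N$, let $\xi\in\R^N$, and let $\lambda$ be a Lipschitz path in $\R^m$.
Suppose that the liftings of Lipschitz paths $x^{(n)}$ converge under $d_p$
to $\bx$. Then the solutions of the ordinary differential equations
\[
dy^{(n)}_t=\sum_{i=1}^mW_i(y^{(n)}_t)\,d\lambda^i_t
+V_\alpha(y^{(n)}_t)\,d(x^{(n)})^\alpha_t,\qquad y^{(n)}_0=\xi,
\]
converge uniformly, and the limit depends on the sequence $x^{(n)}$ only
through $\bx$.
\end{thm}

This limit is the solution of the RDE driven by $\bx$ and $\lambda$. We use
Theorem \ref{ULT} only to give a meaning to the RDE in Section 4.

\section{The Rough Path Lifting of $G$-Brownian Motion}

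For $n\geqslant1$, put $t^n_k=k2^{-n}$ and
$\Delta^n_kB=B_{t^n_{k-1},t^n_k}$. Let $B^n$ be the path which agrees with
$B$ at the points $t^n_k$ and is linear between them, and let
$\bB^n=(1,B^{n,1},B^{n,2})$ be its lifting. In passing from $B^n$ to
$B^{n+1}$, each segment is replaced by the other two sides of a triangle. The
partial sums of the signed areas of these triangles are
\[
M^n_k=\frac12\sum_{l=1}^k\big(\Delta^{n+1}_{2l-1}B\otimes\Delta^{n+1}_{2l}B
-\Delta^{n+1}_{2l}B\otimes\Delta^{n+1}_{2l-1}B\big),
\qquad 0\leqslant k\leqslant2^n.
\]

Our first lemma contains all the probability needed for the convergence of
$\bB^n$.

\begin{lem}\label{prob}
Let $0<\gamma<\frac12$. Quasi-surely, there is a finite $K=K(\omega)$ such
that
\begin{equation}\label{good}
|\Delta^n_kB|\leqslant K2^{-n\gamma}\quad\text{and}\quad
|M^n_k|\leqslant K2^{-n\gamma}
\qquad\text{for all }n\geqslant1,\ 1\leqslant k\leqslant2^n.
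\end{equation}
\end{lem}

\begin{proof}
Fix $P\in\cP$. Each term of $M^n_k$ has the form
$\frac12(u\otimes v-v\otimes u)$, where $u$ and $v$ are consecutive
increments of $B$. By (A), it has mean zero given the past up to the time
separating $u$ from $v$, and its second moment is at most
$(\E_P|u|^4\,\E_P|v|^4)^{1/2}\leqslant C_44^{-n}$. Thus $(M^n_k)_k$ is a
martingale, and Doob's inequality gives
$\E_P\max_k|M^n_k|^2\leqslant4C_42^{-n}$.

Choose $q$ with $q(\frac12-\gamma)>1$, and define the Borel function
\[
S=\sum_{n\geqslant1}\Big(2^{n\gamma q}\sum_{k=1}^{2^n}|\Delta^n_kB|^q
+2^{2n\gamma}\max_k|M^n_k|^2\Big).
\]
By (\ref{moments}) and the preceding estimate,
\[
\E_P[S]\leqslant\sum_{n\geqslant1}
\Big(C_q2^{n(1-q(\frac12-\gamma))}+4C_42^{-n(1-2\gamma)}\Big)<\infty.
\]
Hence $\{S=\infty\}$ is null for every $P\in\cP$. Outside this set,
(\ref{good}) holds with $K=1+S$.
\end{proof}

The rest of the argument is deterministic. We write $a\lesssim b$ if
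$a\leqslant Cb$ for a finite constant $C$ which may depend on the path and on
the exponents, but not on $n,s,t$.

\begin{lem}\label{det}
If a continuous path $B$ satisfies (\ref{good}), then for $j=1,2$,
\begin{equation}\label{two}
|B^{n+1,j}_{s,t}-B^{n,j}_{s,t}|\lesssim
\min\{2^{n(1-j\gamma)}(t-s),\ 2^{-n\gamma}\},
\qquad0\leqslant s<t\leqslant1.
\end{equation}
\end{lem}

\begin{proof}
Write $x=B^n$, $y=B^{n+1}$ and $z=y-x$. Consider an interval
$[t^n_{k-1},t^n_k]$, and let $u,v$ be the increments of $B$ over its two
halves. On this interval $z$ is a tent: it vanishes at the endpoints, equals
$(u-v)/2$ at the midpoint, and is linear on each half. Therefore
\begin{equation}\label{sizes}
\|z\|_\infty\lesssim2^{-n\gamma},\qquad
\Lip(x)+\Lip(y)\lesssim2^{n(1-\gamma)},\qquad
\|x\|_\infty+\|y\|_\infty\leqslant2\|B\|_\infty\lesssim1.
\end{equation}
The difference of the first levels is $z_{s,t}$, so the case $j=1$ follows.

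For the second level, set
$A_t=\int_0^t(z_r\otimes dy_r-dx_r\otimes z_r)$. Integration by parts gives
\begin{equation}\label{parts}
\begin{aligned}
y^2_{s,t}-x^2_{s,t}
&=\int_s^tz_{s,r}\otimes dy_r+\int_s^tx_{s,r}\otimes dz_r\\
&=A_{s,t}-z_s\otimes y_{s,t}+x_{s,t}\otimes z_t.
\end{aligned}
\end{equation}
Each of the last three terms is bounded by
$\|z\|_\infty(\Lip(x)+\Lip(y))(t-s)\lesssim2^{n(1-2\gamma)}(t-s)$. This is
the first bound in (\ref{two}).

By (\ref{sizes}), the last two terms are also $\lesssim2^{-n\gamma}$. It
remains to show that $\|A\|_\infty\lesssim2^{-n\gamma}$. On each half of
$[t^n_{k-1},t^n_k]$, the paths $x$ and $y$ are linear and the average of $z$
is $(u-v)/4$. Hence
\[
A_{t^n_{k-1},t^n_k}
=\frac{u-v}{4}\otimes(u+v)-(u+v)\otimes\frac{u-v}{4}
=\frac12(u\otimes v-v\otimes u).
\]
Thus $A_{t^n_k}=M^n_k$, and $|A_{t^n_k}|\lesssim2^{-n\gamma}$ by
(\ref{good}). Between two grid points, $A$ moves by at most
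$2^{-n}\Lip(A)\lesssim2^{-2n\gamma}$. This proves the second bound.
\end{proof}

The main result of the section follows by taking a geometric mean.

\begin{thm}\label{lifting}
Outside a Borel set of capacity zero, the following holds for every
$p\in(2,3)$. The sequence $\bB^n$ is Cauchy under $d_p$, and its limit
$\bB=(1,B^1,B^2)\in G\Omega_p(\R^d)$ satisfies $B^1_{s,t}=B_t-B_s$. Moreover,
for every $0<\theta<\frac12-\frac1p$,
\[
d_p(\bB^n,\bB)\leqslant\varrho_p(\bB^n,\bB)\lesssim2^{-n\theta}.
\]
\end{thm}

\begin{proof}
Discard the exceptional sets of Lemma \ref{prob} for all rational
$\gamma\in(0,\frac12)$. Since $\min\{a,b\}\leqslant a^{j/p}b^{1-j/p}$,
Lemma \ref{det} gives
\[
|B^{n+1,j}_{s,t}-B^{n,j}_{s,t}|\lesssim2^{-n\theta_j}(t-s)^{j/p},\qquad
\theta_j=\gamma\Big(1-\frac jp\Big)-(1-j\gamma)\frac jp.
\]
As $\gamma\uparrow\frac12$, both $\theta_1$ and $\theta_2$ tend to
$\frac12-\frac1p$. Choose a rational $\gamma$ for which both exceed $\theta$.
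Then $\varrho_p(\bB^n,\bB^{n+1})\lesssim2^{-n\theta}$, and summing the
geometric series yields
\[
d_p(\bB^n,\bB^m)\leqslant\varrho_p(\bB^n,\bB^m)\lesssim2^{-n\theta}
\qquad\text{uniformly in }m>n.
\]
So $\bB^n$ converges in $G\Omega_p(\R^d)$. Letting $m\to\infty$ for each
fixed $s<t$ gives the rate. The first level of the limit is the increment of
$B$, because $B^n\to B$ uniformly.
\end{proof}

\begin{rem}
The proof used nothing about $\cP$ beyond (A). It therefore applies to any
family of continuous martingale laws satisfying (\ref{moments}), and in
particular to the Wiener measure.
\end{rem}

We finish the proof of (I) by identifying the second level.

\begin{prop}\label{second}
For all $0\leqslant s<t\leqslant1$, quasi-surely,
\begin{equation}\label{strat}
B^2_{s,t}=\int_s^tB_{s,r}\otimes dB_r+\frac12\langle B\rangle_{s,t},
\end{equation}
where the integral is the $G$-It\^o integral.
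\end{prop}

\begin{proof}
Fix $P\in\cP$. If $s,t$ are dyadic and $n$ is large, then
\[
B^{n,2}_{s,t}=\sum_kB_{s,t^n_{k-1}}\otimes\Delta^n_kB
+\frac12\sum_k\Delta^n_kB\otimes\Delta^n_kB,
\]
with sums over the intervals $[t^n_{k-1},t^n_k]\subset[s,t]$. The left side
converges $P$-almost surely to $B^2_{s,t}$. The right side converges in
$P$-probability to the right side of (\ref{strat}). Both sides of
(\ref{strat}) are continuous in $(s,t)$ in $P$-probability, so the identity
holds $P$-almost surely for any given $s<t$. Since $P$ is arbitrary, it holds
quasi-surely.
\end{proof}

\section{The Identification of SDEs with RDEs}

Let $b,h_{\alpha\beta},V_\alpha$ be $C_b^3$-vector fields on $\R^N$, let
$\xi\in\R^N$, and let $X$ solve the SDE
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+h_{\alpha\beta}(X_t)\,d\langle B^\alpha,B^\beta\rangle_t
+V_\alpha(X_t)\,dB^\alpha_t,\qquad X_0=\xi.
\end{equation}
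Put $U_{\alpha\beta}=DV_\beta\cdot V_\alpha$, and let $Y^n$ solve the
ordinary differential equation
\begin{equation}\label{ODE}
dY^n_t=b(Y^n_t)\,dt+\big(h_{\alpha\beta}-\tfrac12U_{\alpha\beta}\big)(Y^n_t)\,
d\langle B^\alpha,B^\beta\rangle_t+V_\alpha(Y^n_t)\,d(B^n)^\alpha_t,
\qquad Y^n_0=\xi.
\end{equation}
Apply Theorems \ref{lifting} and \ref{ULT} with
$\lambda_t=(t,\langle B\rangle_t)$. Quasi-surely, $Y^n$ converges uniformly,
and its limit $Y$ is by definition the solution of the RDE
\begin{equation}\label{RDE}
dY_t=b(Y_t)\,dt+\big(h_{\alpha\beta}-\tfrac12U_{\alpha\beta}\big)(Y_t)\,
d\langle B^\alpha,B^\beta\rangle_t+V_\alpha(Y_t)\,d\bB^\alpha_t,
\qquad Y_0=\xi.
\end{equation}

To prove (II), it is enough to see that $Y^n$ also converges to $X$. The
reason is that on the grid, $Y^n$ is the Euler scheme for (\ref{SDE}) up to a
small error. Below, $C$ and the constants in $O(\cdot)$ depend only on
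$d,N,G$ and the coefficients.

\begin{lem}\label{WZ}
For all $P\in\cP$ and $t\in[0,1]$, we have
$\E_P|Y^n_t-X_t|^2\leqslant C2^{-n}$.
\end{lem}

\begin{proof}
Fix $P$, and write $\|\cdot\|_2$ for the norm of $L^2(P)$ and $\tau=2^{-n}$.
Consider one step $[s,s+\tau]=[t^n_{k-1},t^n_k]$, and let
$\Delta=\Delta^n_kB$. On this step $dB^n_r=\Delta\,dr/\tau$. By (\ref{ODE})
and (B),
\begin{equation}\label{step}
|Y^n_{s,r}|\leqslant C(\tau+|\Delta|),\qquad s\leqslant r\leqslant s+\tau.
\end{equation}
Inserting this into (\ref{ODE}) gives
$Y^n_{s,r}=\frac{r-s}{\tau}V_\alpha(Y^n_s)\Delta^\alpha+O(\tau+|\Delta|^2)$,
and so by Taylor's formula
\[
V_\beta(Y^n_r)=V_\beta(Y^n_s)
+\frac{r-s}{\tau}U_{\alpha\beta}(Y^n_s)\Delta^\alpha+O(\tau+|\Delta|^2).
\]
Integrate this against $\Delta^\beta dr/\tau$, and use (\ref{step}) to freeze
the other coefficients of (\ref{ODE}) at $Y^n_s$. We obtain
\begin{equation}\label{euler}
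Y^n_{s,s+\tau}=b(Y^n_s)\tau
+h_{\alpha\beta}(Y^n_s)\langle B^\alpha,B^\beta\rangle_{s,s+\tau}
+V_\alpha(Y^n_s)\Delta^\alpha+m_k+e_k,
\end{equation}
where
\[
m_k=\tfrac12U_{\alpha\beta}(Y^n_s)
\big(\Delta^\alpha\Delta^\beta
-\langle B^\alpha,B^\beta\rangle_{s,s+\tau}\big),\qquad
e_k=O(\tau^2+\tau|\Delta|+|\Delta|^3).
\]
Since $s$ is a grid point, $Y^n_s$ is $\cF_s$-measurable. The $m_k$ are
therefore martingale differences. By (A) and (B),
$\|m_k\|_2\leqslant C\tau$ and $\|e_k\|_2\leqslant C\tau^{3/2}$. There are
$\tau^{-1}$ steps and the $m_k$ are orthogonal, so every partial sum of the
$m_k+e_k$ has norm at most $C\tau^{1/2}$.

Let $\underline t$ denote the last grid point not exceeding $t$. Sum
(\ref{euler}) up to $\underline t$ and subtract (\ref{SDE}):
\begin{align*}
Y^n_{\underline t}-X_t
={}&\int_0^{\underline t}\big(b(Y^n_{\underline r})-b(X_r)\big)\,dr
+\int_0^{\underline t}
\big(h_{\alpha\beta}(Y^n_{\underline r})-h_{\alpha\beta}(X_r)\big)\,
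d\langle B^\alpha,B^\beta\rangle_r\\
&+\int_0^{\underline t}
\big(V_\alpha(Y^n_{\underline r})-V_\alpha(X_r)\big)\,dB^\alpha_r
+\sum_{k:\,t^n_k\leqslant t}(m_k+e_k)-X_{\underline t,t}.
\end{align*}
As the coefficients are bounded,
$\|X_{\underline t,t}\|_2\leqslant C\tau^{1/2}$, and the function
$f(t)=\|Y^n_{\underline t}-X_t\|_2^2$ is bounded. As they are Lipschitz, the
Cauchy--Schwarz inequality, the It\^o isometry and (B) give
\[
f(t)\leqslant C\tau+C\int_0^tf(r)\,dr.
\]
Gronwall's inequality yields $f\leqslant C\tau$. Finally,
$\|Y^n_t-Y^n_{\underline t}\|_2\leqslant C\tau^{1/2}$ by (\ref{step}).
\end{proof}

\begin{thm}\label{relation}
Quasi-surely, the solution $X$ of the SDE (\ref{SDE}) and the solution $Y$ of
the RDE (\ref{RDE}) satisfy $X_t=Y_t$ for all $t\in[0,1]$.
\end{thm}

\begin{proof}
Fix $P\in\cP$ and $t\in[0,1]$. We have $Y^n_t\to X_t$ in $L^2(P)$ by Lemma
\ref{WZ}, and $Y^n_t\to Y_t$ $P$-almost surely. Hence $X_t=Y_t$ $P$-almost
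surely. The Borel set on which $X_t\neq Y_t$ for some rational $t$ is thus
null for every $P\in\cP$. Both processes are quasi-surely continuous, and the
theorem follows.
\end{proof}

\end{document}
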